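\documentclass[10pt, reqno]{amsart}

\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\title[The exceptional set of Goldbach's problem]{A simpler proof of the exponent $7/10$ for the exceptional set of Goldbach's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a simpler proof of Zhao's theorem that all but $O(X^{7/10})$ even integers up to $X$ are sums of two primes. Two inequalities with constants in closed form replace the numerically optimized density theorems of the original argument, and only two cases remain. No zero-free half-plane is used.
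\end{abstract}

\maketitle

\section{Introduction}

According to Goldbach's conjecture, each even integer from $6$ onwards can be written as a sum of two odd primes. Progress towards it is often measured by the number $E(X)$ of even $m\leq X$ having no such representation.

Hardy and Littlewood \cite{HL} deduced $E(X)=O_\epsilon(X^{1/2+\epsilon})$ from the generalized Riemann hypothesis, and Vinogradov's method saves any power of $\log X$ unconditionally. The first bound of the form
\begin{equation}
E(X)=O(X^{1-\delta}),\qquad \delta>0,
\end{equation}
is due to Montgomery and Vaughan \cite{MV}. Explicit values were given by Chen and Liu \cite{CL} ($\delta=0.05$), Li \cite{Li} ($0.086$), Lu \cite{Lu} ($0.121$), Pintz \cite{P2} ($0.28$) and Zhao \cite{Zhao} ($0.3$). Pintz and Alth\"ofer \cite{PA} report unpublished computations in the same framework which reach $0.316$.

More is known if one invokes the quasi-Riemann hypothesis, recently proved by OpenAI \cite{OAI}. From it, Pintz and Alth\"ofer \cite{PA} obtain $E(X)=O_\epsilon(X^{7/12+\epsilon})$, and Li and Liu \cite{LL} obtain a square-root bound. On that route the zeroes near $\Re s=1$, which are the main difficulty of the problem, are removed by a far deeper theorem. We do not use that theorem. Our purpose is to handle these zeroes by a short classical argument, and so to reprove Zhao's result.

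\begin{theorem}\label{thm:main1}
We have $E(X)=O(X^{7/10})$.
\end{theorem}

As in \cite{Zhao}, the constant is ineffective, and we start from Pintz's explicit formula \cite{P1}, which leads to a question about a single modulus. Fix $H\geq1$ and consider the zeroes $\rho=\beta+i\gamma$ of all primitive $L$-functions of conductor at most $X$ in the region
\begin{equation}\label{eq:Region}
\beta\geq 1-H/\log X,\qquad |\gamma|\leq X.
\end{equation}
Zeroes are always counted with multiplicity. By Jutila's estimate \eqref{eq:Jutila}, for large $X$ their number is at most an integer $N=N(H)$. We call a height $T$ \emph{admissible} if none of them has $T<|\gamma|\leq T^3$. For any $T_0\geq2$, one of the numbers $T_0^{3^j}$ with $0\leq j\leq N$ is admissible.

Let $\cZ(\chi)$ be the multiset of zeroes of $L(s,\chi)$ in \eqref{eq:Region} with $|\gamma|\leq T$, and put
\begin{equation}
Z_\chi(x)=\sum_{\rho\in\cZ(\chi)}x^{\rho-1}.
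\end{equation}
Given a modulus $q$, we write $\cL=\log q$ and $\lambda=(1-\beta)\cL$, and we let $\cK$ be the set of $\chi$ modulo $q$ for which $\cZ(\chi)$ is not empty. Theorem \ref{thm:main1} will be deduced from the following estimate.

\begin{theorem}\label{thm:main2}
Let $c_0>0$, $M\geq1$, $H\geq H_0$, $T\geq T(H,c_0)$ and $X\geq X(H,T,M,c_0)$, where $H_0$ is an absolute constant. Let $T$ be admissible and $\frac12X^{3/10}<q\leq X^{3/10}$. Suppose that $\lambda\geq c_0$ for every real zero belonging to a real character modulo $q$. Let $\{\cK_i\}$ be a partition of $\cK$ such that $\cond(\overline\chi\chi')\leq M$ whenever $\chi,\chi'$ lie in the same class. Then for $X/\log X\leq x\leq X$ we have
\begin{equation}\label{eq:Final}
\sum_i Y_i(x)^2\leq 1-c_1,\qquad\text{where}\quad Y_i(x)=\sum_{\chi\in\cK_i}|Z_\chi(x)|
\end{equation}
and $c_1=\min\{1/100,\,c_0/5\}$.
\end{theorem}

In \cite{P2} and \cite{Zhao} each term $x^{\rho-1}$ is replaced by its modulus. The resulting sum is estimated in \cite{Zhao} by two families of weighted density theorems, tables of zero repulsion, a numerical summation over $200$ steps, and a division into about ten cases. We keep the sum $Z_\chi(x)$ intact, so that it can be read as a sum over primes. Two inequalities then suffice.
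\begin{itemize}
\item A bilinear identity for the primes gives $\sum_iY_i(x)\leq2.4$ (Lemma \ref{lem:Total}). The corresponding bound in the critical case of \cite{Zhao} exceeds $8$.
\item Bessel's inequality bounds a weighted count of all the zeroes in $\cZ(\chi)$ by a mean square of sums of $\chi$ over primes (Lemma \ref{lem:Density}). No mollifier is needed here.
\end{itemize}
Besides Pintz's formula and standard estimates of Burgess, Graham and Jutila, we quote three facts about the first two zeroes, due to Heath-Brown and Xylouris (Lemma \ref{lem:Cases}). Their original proofs involve computation, and they form a small part of the numerical input of \cite{Zhao}. The calculations in this paper can be checked by hand. We do not treat the additional statements of \cite{Zhao} on Linnik's constant.

Several of the tools are borrowed. The passage to one modulus and the classes $\cK_i$ come from \cite[Section 2]{P2}. Lemma \ref{lem:Bessel} is a Hal\'asz--Montgomery inequality with sieve weights, of a familiar kind; compare \cite{MT}. The product of Barban--Vehov and Selberg weights in Lemma \ref{lem:Total} is the usual one in log-free density theorems \cite[Section 11]{HB}, and Srivastav \cite{Sri} has used such a product in Vaughan's identity. Lemma \ref{lem:Density} appears to be new. Its proof adapts the classical relation between compressed shifts and Hankel operators \cite{Nik}, although no operator theory is assumed.

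Section \ref{sec:Prelim} contains mean square estimates for sums over primes, and Section \ref{sec:Sums} contains the two inequalities above. Theorems \ref{thm:main2} and \ref{thm:main1} are proved in Sections \ref{sec:Proof2} and \ref{sec:Proof1}.

\section{Preliminary results}\label{sec:Prelim}

In Sections \ref{sec:Prelim}--\ref{sec:Proof2} we assume the hypotheses of Theorem \ref{thm:main2}. Thus $|\cK|\leq N$. The principal character $\chi_0$ is not in $\cK$, because $\zeta(1+it)\neq0$ and $X$ is large. The letter $\phi$ denotes a fixed number in $(1/3,2/5)$. The notation $o(1)$ refers to $X\to\infty$ with $H,T,M,\phi$ fixed. Constants implied by $\ll$ may depend on these parameters, while those implied by $O$ are absolute.

We shall use three standard results. The first is the bound of Burgess \cite{Bur}: for non-principal $\chi$ modulo $q$ and $y\geq1$,
\begin{equation}\label{eq:Burgess}
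\sum_{n\leq y}\chi(n)\ll y^{2/3}q^{1/9+o(1)}.
\end{equation}
Splitting the Dirichlet series at $q^{1/3}|s|^3$ and summing the tail by parts, we deduce
\begin{equation}\label{eq:LBound}
L(s,\chi)\ll q^{1/30+o(1)}|s|^{3/10},\qquad 9/10\leq\Re s\leq2.
\end{equation}
The second is Jutila's density estimate \cite[Theorem 1]{Jut}. Let $N(\alpha,U,\chi)$ count the zeroes of $L(s,\chi)$ with $\beta\geq\alpha$ and $|\gamma|\leq U$. For $4/5\leq\alpha\leq1$ and $Q,U\geq1$,
\begin{equation}\label{eq:Jutila}
\begin{split}
\sum_{\chi\bmod q}N(\alpha,U,\chi)&=O\big((qU)^{\frac{12}5(1-\alpha)}\big),\\
\sum_{\substack{\chi\text{ primitive}\\ \cond\chi\leq Q}}N(\alpha,U,\chi)&=O\big((Q^2U)^{\frac{12}5(1-\alpha)}\big).
\end{split}
\end{equation}
The third concerns the sieve weights
\begin{equation}
w_r(n)=\sum_{d\mid n}\mu(d)\max\Big\{r-\frac{\log d}{\cL},\,0\Big\},\qquad r\geq0.
\end{equation}
Graham \cite{Gra} proved that
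\begin{equation}\label{eq:Graham}
\sum_{n\leq y}w_r(n)w_b(n)=\frac{ry}{\cL}+O\Big(\frac{y}{\cL^2}\Big),\qquad 1\leq q^r\leq q^b\leq y.
\end{equation}
Note that $w_r(n)=r$ if $n=1$ or if $n$ is a prime exceeding $q^r$, and that $w_r(n)=\Lambda(n)/\cL$ for $1<n\leq q^r$.

Fix an even smooth function $\eta_0\geq0$ with support in $[-1,1]$ and integral $1$, and put $\eta(y)=T^2\eta_0(T^2y)$. For an arithmetic function $f$ and a character $\chi$, define
\begin{equation}
\cA_u(f)=\sum_{n\geq1}\frac{f(n)}n\,\eta(u\cL-\log n),\qquad g_\chi(u)=\cA_u(\Lambda\chi).
\end{equation}
So $\cA_u(f)$ is a mean value of $f$ near $q^u$. We have $g_\chi(u)\ll1$ for all $u$ by Chebyshev's bound, and $g_\chi(u)=0$ for $u\leq0$. The remaining estimates of this section are uniform when $u$ lies in a fixed compact subset of $(0,\infty)$ and the other exponents are bounded.

For $1<n\leq y$, the value $w_r(n)$ is unchanged if $q^r$ is replaced by $\min\{q^r,y\}$. Hence \eqref{eq:Graham} and partial summation give, for all $r,b\geq0$,
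\begin{equation}\label{eq:Covariance}
\cL\,\cA_u(w_rw_b)=\min\{r,b,u\}+o(1).
\end{equation}

We say that $f$ has \emph{level} $D$ if $f=\theta*1$ or $f=\theta*\log$, where $\theta$ is supported on $[1,q^D]$ and $|\theta|\leq q^{o(1)}$. For example, $w_rw_b$ has level $r+b$.

\begin{lemma}\label{lem:Level}
There is $c=c(\phi)>0$ such that $\cA_u(f\chi)\ll q^{-c}$ whenever $\chi\neq\chi_0$, $f$ has level $D$, and $u\geq D+\phi$.
\end{lemma}

\begin{proof}
If $f=\theta*1$, then
\[
\cA_u(f\chi)=\sum_{d\leq q^D}\frac{\theta(d)\chi(d)}d\,\cA_{u-(\log d)/\cL}(\chi).
\]
For bounded $v\geq\phi$, partial summation and \eqref{eq:Burgess} give $\cA_v(\chi)\ll q^{1/9-\phi/3+o(1)}$, and $1/9-\phi/3<0$. The same bound holds for $\cA_v(\chi\log)$, which covers $f=\theta*\log$.
\end{proof}

\begin{lemma}\label{lem:Bessel}
If $r>0$ and $u\geq2r+\phi$, then every arithmetic function $f$ satisfies
\begin{equation}
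\sum_{\chi\in\cK\cup\{\chi_0\}}|\cA_u(fw_r\chi)|^2\leq\frac{r+o(1)}{\cL}\,\cA_u(|f|^2).
\end{equation}
\end{lemma}

\begin{proof}
Consider the Gram matrix of the functions $w_r\overline\chi$ for the form $\cA_u(f_1\overline{f_2})$. It has at most $N+1$ rows. Its diagonal entries are at most $(r+o(1))/\cL$ by \eqref{eq:Covariance}, and the other entries are $\ll q^{-c}$ by Lemma \ref{lem:Level}. So its largest eigenvalue is at most $(r+o(1))/\cL$, and the lemma follows by duality.
\end{proof}

Now put
\begin{equation}
G_i(u)=\sum_{\chi\in\cK_i}|g_\chi(u)|^2.
\end{equation}

\begin{lemma}\label{lem:MeanSquare}
We have $G_i(u)\leq1+o(1)$ for each $i$. If $u\geq1/2$, then also
\begin{equation}\label{eq:MeanSquare}
\sum_iG_i(u)\leq1+\frac2{3u-1}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For distinct $\chi,\chi'\in\cK_i$, the character $\overline\chi\chi'$ is non-principal and has conductor at most $M$. By the prime number theorem for bounded moduli, the Gram matrix of $\cK_i$ for the form $\cA_u(\Lambda f_1\overline{f_2})$ tends to the identity. Testing against the constant function $1$ gives the first bound.

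For the second, apply Lemma \ref{lem:Bessel} with $r=(u-\phi)/2$, taking $f(p)=r^{-1}\log p$ on primes and $f=0$ elsewhere. Then $\cA_u(fw_r\chi)=g_\chi(u)+o(1)$ and $\cA_u(f^2)=(u+o(1))\cL/r^2$. Therefore
\[
|g_{\chi_0}(u)|^2+\sum_iG_i(u)\leq\frac{2u}{u-\phi}+o(1).
\]
Since $g_{\chi_0}(u)=1+o(1)$ and $\phi$ may be arbitrarily close to $1/3$, this gives \eqref{eq:MeanSquare}.
\end{proof}

Finally we record what is needed about the zeroes closest to $\Re s=1$.

\begin{lemma}[Heath-Brown, Xylouris]\label{lem:Cases}
For $q\geq q(T,c_0)$, the zeroes of $\prod_{\chi\bmod q}L(s,\chi)$ with $|\gamma|\leq T$ have the following properties.
\begin{enumerate}[(1)]
\item At most one has $\lambda\leq0.44$. Such a zero is real and belongs to a real character.
\item At most two have $\lambda\leq0.696$.
\item If one has $\lambda=\lambda_1\in[c_0,0.44]$, then all the others have $\lambda\geq\max\{1.18,\,\log(1/\lambda_1)\}$.
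\end{enumerate}
\end{lemma}

Part (1) is due to Xylouris \cite{Xyl}, and parts (2) and (3) to Heath-Brown \cite{HB}. They state their theorems for $T=1$. We quote the versions for an arbitrary fixed $T$ from \cite[Theorems E, F and G]{P2}, where the constants in (2) and (3) are slightly stronger.

\section{Weighted sums over zeroes}\label{sec:Sums}

We first bound the sum of all the $Y_i(x)$.

\begin{lemma}\label{lem:Total}
For $X/\log X\leq x\leq X$ we have
\begin{equation}
\sum_{\chi\in\cK}|Z_\chi(x)|\leq2.4.
\end{equation}
\end{lemma}

\begin{proof}
Write $x=q^a$, so that $a=10/3+o(1)$. We begin with the sums
\[
\Psi_\chi=\sum_{n\geq1}\frac{\Lambda(n)\chi(n)}n\,(\eta*\eta)\Big(\log\frac xn\Big),\qquad\chi\in\cK,
\]
where $\eta*\eta$ is the convolution on $\mathbb R$. Put
\[
r=\tfrac23-\phi,\qquad \nu=r^{-1}(w_2-w_1)w_r.
\]
Then $\nu(1)=1$, and $\nu(n)=0$ for $1<n\leq q$. Moreover $\nu=\theta*1$ has level $2+r=8/3-\phi$, and so does $\nu*\Lambda=\theta*\log$. Consider the identity
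\[
\sum_{n\geq1}\frac{(\nu*\Lambda)(n)\chi(n)}n\,(\eta*\eta)\Big(\log\frac xn\Big)=\cL\int_{-\infty}^{a}\cA_v(\nu\chi)\,g_\chi(a-v)\,dv.
\]
The left side is an average of $\cA_u((\nu*\Lambda)\chi)$ over $|u-a|\leq1/\cL$, so it is $o(1)$ by Lemma \ref{lem:Level}. By the same lemma, the range $v\geq8/3$ contributes $o(1)$ to the right side. In the range $v<1-1/\cL$ only $\nu(1)$ occurs, and this range contributes exactly $\Psi_\chi$. Hence
\begin{equation}\label{eq:Bilinear}
\Psi_\chi=-\int_{1-1/\cL}^{8/3}\cL\,\cA_v(\nu\chi)\,g_\chi(a-v)\,dv+o(1).
\end{equation}

For $v$ in this interval let $b=\max\{1,v-2/3\}$. The function $(w_b-w_1)w_r$ either vanishes or has level $b+r=v-\phi$. By Lemma \ref{lem:Level}, we may therefore replace $w_1$ by $w_b$ in $\cA_v(\nu\chi)$, with an error $\ll q^{-c}$. Since $2r+\phi<1$, Lemma \ref{lem:Bessel} applies with $f=(w_2-w_b)/r$. Together with \eqref{eq:Covariance} it gives
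\[
\sum_{\chi\in\cK}|\cL\,\cA_v(\nu\chi)|^2\leq\frac{\min\{2,v\}-\min\{b,v\}}r+o(1).
\]
The numerator vanishes for $v\leq1$ and equals $\min\{v-1,\,2/3,\,8/3-v\}$ on $[1,8/3]$, so its integral is $2/3$. We now sum \eqref{eq:Bilinear} over $\chi$, apply Cauchy's inequality in $(\chi,v)$, use \eqref{eq:MeanSquare}, and let $\phi$ approach $1/3$. The result is
\begin{equation}\label{eq:PrimeTotal}
\begin{split}
\Big(\sum_{\chi\in\cK}|\Psi_\chi|\Big)^2&\leq2\int_{2/3}^{7/3}\Big(1+\frac2{3u-1}\Big)du+o(1)\\
&=\frac{10+4\log6}3+o(1)<2.393^2.
\end{split}
\end{equation}

It remains to pass to zeroes. Let $W(z)=\int\eta(y)e^{-zy}dy$. For $|\Re z|\leq1$ we have
\[
W(z)=O\big(\min\{1,T^2/|z|\}\big),\qquad W(z)=1+O(|z|/T^2).
\]
The standard explicit formula gives
\[
\Psi_\chi=-\sum_\rho x^{\rho-1}W(\rho-1)^2+o(1),
\]
where $\rho$ runs over the non-trivial zeroes of $L(s,\chi)$. There are $O(\log(q(|t|+2)))$ of these with $|\gamma-t|\leq1$, so those with $|\gamma|>q^{1/4}$ or $\beta<4/5$ contribute $o(1)$.

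Consider the other zeroes, for all $\chi\in\cK$ together. By \eqref{eq:Jutila}, the number with $\beta\geq\alpha$ is $O(q^{3(1-\alpha)})=O(X^{0.9(1-\alpha)})$. Since $x\geq X^{0.95}$, those with $\beta<1-H/\log X$ contribute $O(e^{-H/20})$ by partial summation. At most $N$ zeroes are left. As $T$ is admissible, each of them either lies in some $\cZ(\chi)$ and has $W(\rho-1)=1+O(1/T)$, or has $|\gamma|>T^3$ and $W(\rho-1)=O(1/T)$. Thus
\[
\sum_{\chi\in\cK}|\Psi_\chi+Z_\chi(x)|=O(e^{-H/20}+N/T)+o(1).
\]
With \eqref{eq:PrimeTotal}, this proves the lemma when $H$, $T$ and $X$ are successively taken large enough.
\end{proof}

The second inequality concerns one character at a time. Put
\begin{equation}
\omega(\lambda)=\frac{e^{-(1+2\lambda)/3}}{1+2\lambda}.
\end{equation}

\begin{lemma}\label{lem:Density}
For every $\chi\in\cK$ we have
\begin{equation}\label{eq:Density}
\sum_{\rho\in\cZ(\chi)}\omega(\lambda)\leq\int_0^\infty|g_\chi(u)|^2e^{-u}\,du+O\Big(\frac{N\log T}T\Big).
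\end{equation}
\end{lemma}

\begin{proof}
We attach an orthonormal system to the zeroes, and compare a lower and an upper bound for its tails. Write $\widehat f(t)=\int f(y)e^{-ity}dy$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$. Take $\phi=1/3+1/T$ and $\sigma=1+1/(2\cL)$. List $\cZ(\chi)$ as $\rho_1,\dots,\rho_J$ and put $z_j=\sigma-\rho_j$, so that $2\Re z_j=(1+2\lambda_j)/\cL$.

\emph{The lower bound.} Define the Malmquist--Takenaka functions
\[
Q_j(s)=\frac{\sqrt{2\Re z_j}}{s-\rho_j}\prod_{k<j}\frac{s-2\sigma+\overline{\rho_k}}{s-\rho_k},
\]
and define $e_j\in L^2(\mathbb R)$ by $\widehat{e_j}(t)=Q_j(\sigma+it)$. Each factor of the product has modulus $1$ on the line $\Re s=\sigma$. Hence
\begin{equation}\label{eq:Poisson}
|\widehat{e_j}(t)|^2=\frac{2\Re z_j}{(\Re z_j)^2+(t-\gamma_j)^2},
\end{equation}
and $\|e_j\|=1$. For $k<j$, the function $Q_j\overline{Q_k}$ agrees on this line with a rational function which has no pole in $\Re s\geq\sigma$ and decays like $|s|^{-2}$. Its integral vanishes, so the $e_j$ are orthonormal.

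The functions $Q_1,\dots,Q_j$ span the proper rational functions with denominator $\prod_{k\leq j}(s-\rho_k)$. So $e_1,\dots,e_j$ vanish on $(-\infty,0)$, and on $(0,\infty)$ they span the kernel of $\prod_{k\leq j}(d/dy+z_k)$. Modulo the span of $e_1,\dots,e_{j-1}$, differentiation acts on this kernel as multiplication by $-z_j$. For $y\geq0$, the function $e_j(\cdot+y)$ on $(0,\infty)$ is therefore $e^{-z_jy}e_j$ plus a combination of $e_1,\dots,e_{j-1}$. By orthogonality,
\begin{equation}\label{eq:Lower}
\int_y^\infty|e_j|^2\geq e^{-(1+2\lambda_j)y/\cL}.
\end{equation}

\emph{The upper bound.} Put
\[
\Theta(t)=\frac{\overline{L(\sigma+it,\chi)}}{L(\sigma+it,\chi)},
\]
and define $h_j$ and $\vartheta$ by $\widehat{h_j}=\widehat{e_j}/\Theta$ and $\widehat\vartheta=\Theta\widehat\eta$. Since $|\Theta|=1$, the $h_j$ are orthonormal. Also $\vartheta$ is a Schwartz function, $|\widehat\vartheta|\leq1$, and $\vartheta*h_j=\eta*e_j$.

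We have $\widehat{h_j}(t)=F_j(\sigma+it)$, where
\[
F_j(s)=\frac{Q_j(s)L(s,\chi)}{L(2\sigma-s,\overline\chi)}.
\]
The poles of $Q_j$ are cancelled by zeroes of $L(s,\chi)$, so $F_j$ is holomorphic in the strip $9/10\leq\Re s\leq\sigma$. By \eqref{eq:LBound} it decays there at least like $|s|^{-7/10}$, and
\[
F_j(9/10+it)\ll q^{1/30+o(1)}(1+|t|)^{-7/10}.
\]
Moving the line of integration shows that $F_j(9/10+it)$ is the Fourier transform of $h_j(y)e^{(\sigma-9/10)y}$. Plancherel's theorem now gives
\[
\int_{\phi\cL}^\infty|h_j|^2\ll q^{-\phi/5+1/15+o(1)}=o(1).
\]
Consequently the function
\[
\widetilde e_j(y)=\int_{-\infty}^{\phi\cL}h_j(y')\,\vartheta(y-y')\,dy'
\]
satisfies $\|\widetilde e_j-\eta*e_j\|=o(1)$. By \eqref{eq:Poisson}, all but $o(1)$ of the mass of $|\widehat{e_j}|^2$ lies in $|t|\leq T+1$, where $\widehat\eta(t)=1+O(1/T)$. Hence $\|\widetilde e_j-e_j\|=O(1/T)$ for large $X$. On the other hand, Bessel's inequality for the system $h_j$ gives
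\begin{equation}\label{eq:Upper}
\sum_{j\leq J}|\widetilde e_j(y)|^2\leq\int_{y-\phi\cL}^\infty|\vartheta|^2.
\end{equation}

\emph{The comparison.} Let $u\geq0$. We integrate \eqref{eq:Upper} over $y\geq(\phi+u)\cL$ and use \eqref{eq:Lower} to obtain
\[
\sum_{j\leq J}e^{-(1+2\lambda_j)(\phi+u)}\leq\int_{u\cL}^\infty(y-u\cL)|\vartheta(y)|^2dy+O(N/T).
\]
Integrating this over $0\leq u\leq\log T$, and recalling that $\phi=1/3+1/T$, we find
\begin{equation}\label{eq:Moment}
\sum_{j\leq J}\omega(\lambda_j)\leq\frac{\|y\vartheta(y)\|^2}{2\cL}+O\Big(\frac{N\log T}T\Big).
\end{equation}
To estimate the right side, let
\[
f(y)=\sum_{n\geq2}\frac{\Lambda(n)\chi(n)}{n^\sigma}\,\eta(y-\log n),\qquad\text{so that}\quad\widehat f(t)=-\widehat\eta(t)\,\frac{L'}L(\sigma+it,\chi).
\]
Since $\Theta'=-2i\Theta\Re(L'/L)$ and $\widehat\eta$ is real, we have
\[
(\widehat\vartheta\,)'=\Theta\cdot\big(2i\Re\widehat f+(\widehat\eta\,)'\big).
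\]
Here $2\Re\widehat f$ is the Fourier transform of $f(y)+\overline{f(-y)}$, and these two terms have disjoint supports. By Plancherel's theorem,
\[
\|y\vartheta(y)\|\leq\sqrt2\,\|f\|+\|y\eta(y)\|.
\]
Finally, $\|y\eta(y)\|\ll1$, and $f(u\cL)=e^{-u/2}(g_\chi(u)+o(1))$ uniformly for $u\geq0$. Thus
\[
\frac{\|y\vartheta(y)\|^2}{2\cL}\leq\int_0^\infty|g_\chi(u)|^2e^{-u}\,du+o(1),
\]
and \eqref{eq:Density} follows from \eqref{eq:Moment}.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:Proof2}

Write $Y_i=Y_i(x)$. By allowing empty classes we may assume that there are at least two. Put
\[
V_i=\int_0^\infty G_i(u)e^{-u}\,du,\qquad \kappa(\lambda)=(1+2\lambda)e^{(1-8\lambda)/3}.
\]
Since $G_i(u)\ll1$, the bounds of Lemma \ref{lem:MeanSquare} may be integrated against $e^{-u}$. In particular $V_i\leq1+o(1)$. The functions $\kappa$ and $\omega$ are decreasing for $\lambda\geq0$, and every $\rho\in\cZ(\chi)$ satisfies
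\begin{equation}\label{eq:Size}
|x^{\rho-1}|=e^{-10\lambda/3}+o(1)=\kappa(\lambda)\omega(\lambda)+o(1).
\end{equation}
The error terms of Lemma \ref{lem:Density} add up to $O(N^2T^{-1}\log T)$. As $T$ is large in terms of $H$ and $c_0$, they are absorbed in the roundings below, and so are the terms $o(1)$.

\medskip
\textbf{The case where every zero has $\lambda>0.44$:}
We have $\kappa(0.696)<0.522$. By Lemma \ref{lem:Cases}(2), all but at most two of the zeroes satisfy $e^{-10\lambda/3}\leq0.522\,\omega(\lambda)$. For each exception, the left side exceeds the right by at most
\[
(\kappa(0.44)-0.522)\,\omega(0.44)<0.0824.
\]
So \eqref{eq:Size} and Lemma \ref{lem:Density} give
\begin{equation}\label{eq:Yi}
Y_i\leq0.522\,V_i+D_i,\qquad\text{with}\quad D_i\geq0,\quad\sum_iD_i\leq0.165.
\end{equation}

Label the classes so that $Y_1\geq Y_2\geq\cdots$. Then $\sum_iY_iG_i\leq(Y_1-Y_2)G_1+Y_2\sum_iG_i$. Using Lemmas \ref{lem:MeanSquare} and \ref{lem:Total}, we obtain
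\begin{equation}\label{eq:YG}
\sum_iY_iG_i(u)\leq o(1)+
\begin{cases}
2.4,&0<u<1/2,\\[2pt]
Y_1+\dfrac{2Y_2}{3u-1},&u\geq1/2.
\end{cases}
\end{equation}
We need two values of the exponential integral
\[
I(b)=\int_b^\infty\frac{2e^{-u}}{3u-1}\,du=\frac23e^{-1/3}\int_{b-1/3}^\infty\frac{e^{-v}}v\,dv,
\]
namely $I(1/2)=0.656\ldots$ and $I(1)=0.190\ldots$. Multiplying \eqref{eq:Yi} by $Y_i$, summing over $i$ and using \eqref{eq:YG}, we get
\begin{equation}\label{eq:Linear}
\begin{split}
\sum_iY_i^2&\leq0.522\Big(2.4(1-e^{-1/2})+e^{-1/2}Y_1+I(1/2)Y_2\Big)+0.165\,Y_1+o(1)\\
&\leq0.5+0.49\,Y_1+0.35\,Y_2.
\end{split}
\end{equation}
Next we apply the first bound of Lemma \ref{lem:MeanSquare} for $u\leq1$ and the second for $u\geq1$. This gives
\[
V_1+V_2\leq2(1-e^{-1})+e^{-1}+I(1)+o(1)<1.824.
\]
Hence \eqref{eq:Yi} yields $Y_1\leq0.69$ and $Y_1+Y_2\leq1.12$. By \eqref{eq:Linear},
\[
\sum_iY_i^2\leq0.5+0.14\cdot0.69+0.35\cdot1.12<0.99.
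\]

\medskip
\textbf{The case where some zero has $\lambda=\lambda_1\leq0.44$:}
By Lemma \ref{lem:Cases}(1), this is a real zero of a real character, so $\lambda_1\geq c_0$. Let it belong to the class $\cK_1$, and put $\tau=\min\{\lambda_1,1/3\}$. Since $\log3<1.18$, Lemma \ref{lem:Cases}(3) shows that all other zeroes have $\lambda\geq\log(1/\tau)\geq\log3$. The function $e^\lambda\kappa(\lambda)$ decreases for $\lambda\geq\log3$, so these zeroes satisfy
\[
\kappa(\lambda)\leq3\kappa(\log3)\,\tau<0.716\,\tau.
\]
Now \eqref{eq:Size}, Lemma \ref{lem:Density} and the bound $V_i\leq1+o(1)$ give
\[
Y_1\leq e^{-10\tau/3}+0.72\,\tau,\qquad Y_i\leq0.72\,\tau\quad(i\geq2).
\]
By Lemma \ref{lem:Total},
\[
\sum_iY_i^2\leq e^{-10\tau/3}Y_1+0.72\,\tau\sum_iY_i\leq e^{-20\tau/3}+0.72\,(1+2.4)\,\tau.
\]
By convexity, $e^{-20\tau/3}\leq1-3(1-e^{-20/9})\tau\leq1-2.67\,\tau$ for $0\leq\tau\leq1/3$. Therefore $\sum_iY_i^2\leq1-\tau/5$.

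\medskip
In both cases \eqref{eq:Final} holds, and Theorem \ref{thm:main2} is proved.\qed

\section{Proof of Theorem \ref{thm:main1}}\label{sec:Proof1}

We follow the reduction in \cite[Section 2]{P2}, except that we sum over the zeroes of each character before taking absolute values.

Let $R(m)$ be the sum of $\log p\log p'$ over the representations $m=p+p'$ with $p,p'>X^{1-\epsilon_0}$, where $\epsilon_0>0$ is a small constant. Let $\mathfrak S(m)$ be the usual singular series, which exceeds $1$ for even $m$, and let $B$ be Euler's beta function. Given $P$, let $\cE$ consist of the pairs $(\rho,\chi)$ with $\chi$ primitive, $\cond\chi\leq P$ and $\rho\in\cZ(\chi)$, together with the pair formed by the pole $\rho=1$ and the trivial character. Put $A(1)=1$, and $A(\rho)=-1$ for a zero $\rho$.

\begin{lemma}[Pintz]\label{lem:Pintz}
There are coefficients $\mathfrak s(\chi,\chi',m)$ and a constant $c_2>0$ with the following properties.
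\begin{enumerate}[(1)]
\item Let $\epsilon>0$, $H\geq H(\epsilon)$, $T\geq T(\epsilon,H)$ and $X\geq X(\epsilon,H,T)$. For some $P\in[X^{1/3},X^{2/5}]$, all but $O(X^{2/3}\log^{10}X)$ even $m\in[X/2,X]$ satisfy
\begin{equation}\label{eq:Explicit}
\Big|\frac{R(m)}{\mathfrak S(m)m}-\sum_{(\rho,\chi),(\rho',\chi')\in\cE}A(\rho)A(\rho')\,\mathfrak s(\chi,\chi',m)\,B(\rho,\rho')\,m^{\rho+\rho'-2}\Big|\leq\epsilon.
\end{equation}
\item We have $|\mathfrak s|\leq1$, and $\mathfrak s=1$ when both characters are trivial. For each $\xi>0$ there is a positive integer $C=C(\xi)$ such that $|\mathfrak s(\chi,\chi',m)|\leq\xi$ unless
\begin{equation}\label{eq:Conditions}
\cond\chi\mid Cm,\qquad\cond\chi'\mid Cm,\qquad\cond(\chi\chi')\leq C.
\end{equation}
\item If $X$ exceeds an ineffective constant and some real primitive character of conductor at most $X^{2/5}$ has a real zero $\beta>1-c_2/\log X$, then $E(X)\leq X^{2/3}$.
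\end{enumerate}
\end{lemma}

These statements are contained in Theorems 1 and 2, Main Lemma 1 and the minor arc bound (5.2) of \cite{P1}; see also \cite[Theorems A and B]{P2}. In the notation of those papers, $\mathfrak s(\chi,\chi',m)=\mathfrak S(\chi,\chi',m)/\mathfrak S(m)$.

By dyadic summation, it suffices to bound the number of exceptions in $[X/2,X]$ for large $X$. We may assume that there is no zero as in Lemma \ref{lem:Pintz}(3). The hypothesis on real zeroes in Theorem \ref{thm:main2} then holds with $c_0=c_2/4$. Take $\epsilon=c_1/4$, fix $H$ and then $T_0$ sufficiently large, and choose an admissible $T$ among the numbers $T_0^{3^j}$, $0\leq j\leq N$. Finally let $\xi=\epsilon/(N+1)^2$ and $C=C(\xi)$. Then $H$, $N$, $T$ and $C$ are bounded independently of $X$.

For each $m$, let $q_m$ be the least common multiple of those conductors occurring in $\cE$ which divide $Cm$. Then $q_m\mid Cm$, and $q_m$ takes at most $2^N$ values. So there are at most $2^NCX^{7/10}$ integers $m\leq X$ with $q_m>X^{3/10}$. It remains to show that $R(m)>0$ for every even $m\in[X/2,X]$ which satisfies \eqref{eq:Explicit} and has $q_m\leq X^{3/10}$.

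Choose a multiple $q$ of $q_m$ with $\frac12X^{3/10}<q\leq X^{3/10}$. Join two characters $\chi,\chi'\in\cK$ when $\cond(\overline\chi\chi')\leq C$, and let the $\cK_i$ be the connected components. Theorem \ref{thm:main2} applies with $M=C^N$.

Since $|B(\rho,\rho')|\leq B(\beta,\beta')=1+o(1)$, the terms of \eqref{eq:Explicit} which violate \eqref{eq:Conditions} contribute at most $\epsilon+o(1)$ in modulus. In every other term both conductors divide $q$, and we identify the characters with those they induce modulo $q$. If one member of such a term is the pole, the other character has conductor at most $C$. For large $X$ that character has no zero in our region, because $L$-functions do not vanish on $\Re s=1$. So both members are the pole, and the term equals $1$.

In the remaining terms, $\chi$ and $\overline{\chi'}$ lie in the same class $\cK_i$. For each such pair of characters,
\[
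\sum_{\rho\in\cZ(\chi)}\sum_{\rho'\in\cZ(\chi')}B(\rho,\rho')\,m^{\rho+\rho'-2}=\int_0^1Z_\chi(tm)\,Z_{\chi'}((1-t)m)\,dt,
\]
and $|Z_{\chi'}|=|Z_{\overline{\chi'}}|$. The total contribution of these terms is therefore bounded in modulus by
\[
\int_0^1\sum_iY_i(tm)\,Y_i((1-t)m)\,dt\leq\int_0^1\sum_iY_i(tm)^2\,dt\leq1-c_1+o(1).
\]
In the last step we used Theorem \ref{thm:main2} for $t\geq2/\log X$, and the trivial bound $\sum_iY_i(tm)\leq Nt^{-1/4}$ for smaller $t$. We conclude that
\[
\frac{R(m)}{\mathfrak S(m)m}\geq1-(1-c_1)-2\epsilon-o(1)=\frac{c_1}2-o(1)>0.
\]
This proves Theorem \ref{thm:main1}.\qed

\begin{thebibliography}{99}

\bibitem{Bur} D. A. Burgess, \emph{The character sum estimate with $r=3$}, J. London Math. Soc. (2) \textbf{33} (1986), 219--226.

\bibitem{CL} J. R. Chen and J. M. Liu, \emph{The exceptional set of Goldbach numbers III}, Chinese Quart. J. Math. \textbf{4} (1989), 1--15.

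\bibitem{Gra} S. W. Graham, \emph{An asymptotic estimate related to Selberg's sieve}, J. Number Theory \textbf{10} (1978), 83--94.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of `Partitio Numerorum' V: A further contribution to the study of Goldbach's problem}, Proc. London Math. Soc. (2) \textbf{22} (1924), 46--56.

\bibitem{HB} D. R. Heath-Brown, \emph{Zero-free regions for Dirichlet $L$-functions, and the least prime in an arithmetic progression}, Proc. London Math. Soc. (3) \textbf{64} (1992), 265--338.

\bibitem{Jut} M. Jutila, \emph{On Linnik's constant}, Math. Scand. \textbf{41} (1977), 45--62.

\bibitem{Li} H. Z. Li, \emph{The exceptional set of Goldbach numbers II}, Acta Arith. \textbf{92} (2000), 71--88.

\bibitem{LL} H. Li and Z. Liu, \emph{Fourth moments of prime exponential sums and exceptional sets for sums and differences of primes}, arXiv:2610.26756.

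\bibitem{Lu} W. C. Lu, \emph{Exceptional set of Goldbach number}, J. Number Theory \textbf{130} (2010), 2359--2392.

\bibitem{MT} K. Matom\"aki and J. Ter\"av\"ainen, \emph{Products of primes in arithmetic progressions}, J. Reine Angew. Math. \textbf{808} (2024), 193--240.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. \textbf{27} (1975), 353--370.

\bibitem{Nik} N. K. Nikolski, \emph{Treatise on the Shift Operator}, Springer, Berlin, 1986.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem{P1} J. Pintz, \emph{A new explicit formula in the additive theory of primes with applications I. The explicit formula for the Goldbach and generalized twin prime problems}, Acta Arith. \textbf{210} (2023), 53--94. Numbering as in arXiv:1804.05561.

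\bibitem{P2} J. Pintz, \emph{A new explicit formula in the additive theory of primes with applications II. The exceptional set in Goldbach's problem}, arXiv:1804.09084.

\bibitem{PA} J. Pintz and I. Alth\"ofer, \emph{The Goldbach exceptional set: an exponent $7/12$ and conditional refinement}, arXiv:2610.15559.

\bibitem{Sri} P. Srivastav, \emph{Log-free bounds on exponential sums over primes}, arXiv:2505.07803.

\bibitem{Xyl} T. Xylouris, \emph{On the least prime in an arithmetic progression and estimates for the zeros of Dirichlet $L$-functions}, Acta Arith. \textbf{150} (2011), 65--91. See also arXiv:0906.2749, Theorem 1.2.

\bibitem{Zhao} G. Zhao, \emph{The exceptional set of Goldbach problem and Linnik's constant}, arXiv:2511.05631.

\end{thebibliography}

\end{document}
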